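# Formation of Naked Singularities from Regular Spherically Symmetric Data in Einstein-Aether Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The naked singularities of the static aether solutions exist at all times, so they do not test cosmic censorship. We prove that naked singularities also form dynamically in vacuum Einstein-Aether theory. The result holds whenever $c_{13}<1$, $0<c_{14}<2$, the spin-0 speed $s$ is real, finite and nonzero, and $c_{123}\neq c_{14}(1+c_2)$. We construct smooth asymptotically flat data on $\mathbb R^3$, of arbitrarily small positive mass, that develop a curvature singularity from which a null geodesic escapes to infinity. The singularity persists under spherically symmetric perturbations. We also show that, for an open set of profiles, waves of arbitrarily small amplitude $\epsilon$ become singular at a radius $\exp[(C+o(1))/\epsilon]$, with $C$ explicit. For $s<1$ these singularities too are visible from infinity, and their visibility is stable.

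## 1. Introduction

Einstein-Aether (EA) theory breaks local Lorentz invariance by coupling the metric to a dynamical unit timelike vector [1]. It propagates waves of spin 2, 1 and 0, each with its own speed [2].

The spherical vacuum solutions with static aether were found in implicit form by Eling and Jacobson [3]. Chan, da Silva and Satheeshkumar [4] wrote them explicitly for several values of $c_{14}$ and found no horizons in a number of cases. They proposed these as counterexamples to cosmic censorship, noting that null geodesics leaving the singularity had still to be exhibited. A closed form for all $c_{14}<2$ was given by Oost, Mukohyama and Wang [5], and the global structure was studied by Zhu and Li [6].

Penrose's conjecture [7], however, concerns the evolution of regular data, and static singularities do not arise in that way. The dynamical evidence so far is numerical, and involves a collapsing scalar field at large couplings. Garfinkle, Eling and Jacobson [8] saw an apparently naked singularity. Akhoury, Garfinkle and Gupta [9] found a transient white hole instead. Albertini, Vaglio and Barausse [10] recently found continued steepening, which may signal a naked singularity. Analytically, aether caustics are known for the Maxwell-like couplings, where the spin-0 speed vanishes [1, 11]. Contaldi, Wiseman and Withers [11] asked which couplings avoid such singularities.

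Here we prove that naked singularities form in vacuum for all couplings in the range stated in the abstract, however small. To our knowledge this is the first such proof in a regime where the spin-0 mode propagates. The mechanism is the breaking of a spin-0 wave.

Several ideas come from the theory of nonlinear waves. The same kind of breaking occurs for the variational wave equation of liquid crystals [12]. Bressan and Zheng made that equation semilinear by using characteristic coordinates [13], and its singular points were described in [14]. Exponential lifespans for small radial waves go back to John [15]; see also [16]. Matching to an exact exterior by adjusting finitely many parameters is in the spirit of Corvino [17].

Section 2 fixes the theory, and Section 3 reduces its spherical equations to a semilinear system. Section 4 constructs the naked singularities (Theorem 1), and Section 5 treats small data (Theorem 2). Section 6 summarizes the results and their limits.

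## 2. Field equations in the EA theory

The vacuum action is

$$
\frac1{16\pi G}\int\sqrt{-g}\,\Big[\mathcal R-K^{ab}{}_{mn}\nabla_au^m\nabla_bu^n+\lambda(u^au_a+1)\Big]d^4x, \tag{1}
$$

where $\mathcal R$ is the Ricci scalar and

$$
K^{ab}{}_{mn}=c_1g^{ab}g_{mn}+c_2\delta^a_m\delta^b_n+c_3\delta^a_n\delta^b_m-c_4u^au^bg_{mn}.
$$

Varying $\lambda$, $u^a$ and $g_{ab}$ gives the unit constraint, the aether equation and the Einstein equation. We write $c_{13}=c_1+c_3$, and similarly for $c_{14}$ and $c_{123}$. The spin-0 speed is given by [2]

$$
s^2=\frac{c_{123}(2-c_{14})}{c_{14}(1-c_{13})(2+c_{13}+3c_2)} .
$$

Throughout we assume

$$
c_{13}<1,\qquad 0<c_{14}<2,\qquad 0<s^2<\infty,\qquad c_{123}\ne c_{14}(1+c_2). \tag{2}
$$

We use the abbreviations

$$
\alpha=c_{14},\quad \delta=1-\frac\alpha2,\quad \ell=\sqrt{1-c_{13}},\quad \gamma=\frac{c_{123}}{\ell^2},\quad \sigma=\ell s,
$$

$$
\mu=\frac{2\delta}{2+3\gamma}=\frac{\alpha\sigma^2}{\gamma}=\delta-\frac32\alpha\sigma^2,
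$$

$$
\kappa=\frac\sigma2\left[1-\frac{c_{14}(1+c_2)}{c_{123}}\right]=\frac{(2+\alpha)\sigma^2-(2-\alpha)}{4\sigma},\qquad \eta=\sigma-\kappa,\qquad \nu=\frac{3\sigma}{4\delta}. \tag{3}
$$

The last condition in (2) says that $\kappa\neq0$. It holds automatically when $c_{13}=0$ and $s\ge1$, the case selected by observations [18].

## 3. Spherical solutions of the EA field equations

### 3.1 Reduced equations

In spherical symmetry the aether is orthogonal to a family of hypersurfaces, which we call leaves. Locally,

$$
ds^2=-\ell^2N^2dt^2+b^2dr^2+R^2d\Omega^2,\qquad e_0=\ell u=N^{-1}\partial_t,\qquad e_1=b^{-1}\partial_r .
$$

Put $a=e_1\ln N$, $k=e_0\ln b$, $p=e_0\ln R$, $q=e_1\ln R$ and $\Theta=k+2p$. Then

$$
[e_0,e_1]=a\,e_0-k\,e_1. \tag{4}
$$

The field equations are

$$
\begin{aligned}
e_1(\gamma\Theta+2p)&=2q(k-p),\\
\alpha(e_0a+2pa)&=\gamma\,e_1\Theta,\\
(2+3\gamma)\,e_0\Theta&=2\delta(e_1a+2aq+a^2)-2k^2-4p^2-\gamma\Theta^2,\\
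e_1(\alpha a+2q)&=R^{-2}-3q^2-2\alpha aq-\tfrac12\alpha a^2+2kp+p^2+\tfrac12\gamma\Theta^2=:Q_1,\\
e_0(\gamma\Theta+2p)&=q^2+2aq+\tfrac12\alpha a^2-R^{-2}-3p^2-\tfrac12\gamma\Theta^2=:P_0 .
\end{aligned}\tag{5}
$$

The first four are equations (A.8), (A.9), (A.7) and (A.12) of [8] in vacuum. They are equivalent to the aether equation together with the time-time, time-radial and spatial trace parts of the Einstein equation. The fifth is the radial-radial part. It follows by varying $b$ in the reduced Lagrangian

$$
NbR^2\left[2R^{-2}+2q^2+4aq+\alpha a^2-4kp-2p^2-\gamma\Theta^2\right].
$$

Thus (5) is the complete set of equations.

We take as unknowns $a$, $R$ and

$$
y=\sigma\Theta/\mu,\qquad P=\gamma\Theta+2p,\qquad Q=\alpha a+2q,
$$

so that $2p=P-\alpha\sigma y$ and $2q=Q-\alpha a$. We also set

$$
n=k-p=\frac{\delta y}{\sigma}-\frac32P,\qquad j=(1-\alpha)a-q,\qquad S=2\delta(a^2+2aq)-2k^2-4p^2-\gamma\Theta^2 .
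$$

Applying (4) to $\ln R$ gives $e_0q-e_1p=ap-kq$, which determines $e_0Q$. The equations become

$$
e_0a=\sigma e_1y-2pa,\qquad e_0y=\sigma e_1a+\frac{\sigma}{2\delta}S, \tag{6}
$$

$$
\begin{aligned}
e_0R&=Rp, & e_0P&=P_0, & e_0Q&=Q_0:=2pj,\\
e_1R&=Rq,\qquad & e_1P&=P_1:=2qn,\qquad & e_1Q&=Q_1 .
\end{aligned}\tag{7}
$$

### 3.2 Consistency

Equations (7) prescribe both derivatives of $R$, $P$ and $Q$, so they must be compatible with (4). For $R$, equations (6) and (7) give

$$
e_0q-e_1p-ap+kq=pj+\alpha pa-qn-ap+kq=0 .
$$

For $P$ and $Q$ we need the differentials

$$
\begin{aligned}
dP_0&=2\delta q\,da-\alpha\sigma n\,dy-3p\,dP+(a+q)\,dQ+2R^{-3}dR,\\
dP_1&=-\alpha n\,da+(2\delta/\sigma)q\,dy-3q\,dP+n\,dQ,\\
dQ_0&=2\delta p\,da-\alpha\sigma j\,dy+j\,dP-p\,dQ,\\
dQ_1&=-\alpha j\,da+(2\delta/\sigma)p\,dy+n\,dP-(3q+\alpha a)\,dQ-2R^{-3}dR .
\end{aligned}
$$

Derivatives of $a$ and $y$ then occur only in the combinations fixed by (6), and we find

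$$
\begin{aligned}
e_0P_1-e_1P_0-aP_0+kP_1&=2\alpha npa+qS+nQ_0-(a+3q)P_0-(a+q)Q_1+(k+3p)P_1-2qR^{-2},\\
e_0Q_1-e_1Q_0-aQ_0+kQ_1&=2\alpha jpa+pS+nP_0-(3q+a+\alpha a)Q_0-jP_1+(k+p)Q_1-2pR^{-2}.
\end{aligned}
$$

Both right-hand sides vanish because of the algebraic identities

$$
P_0+Q_1=2pn+2qj,\qquad S+2Q_1=2R^{-2}-2n^2+2(a+3q)j .
$$

### 3.3 Characteristic coordinates

The vectors $L=e_0+\sigma e_1$ and $\underline L=e_0-\sigma e_1$ generate the outgoing and ingoing spin-0 rays. Write $y=f+h$ and $a=f-h$. Using $k=(\eta-\kappa)y-P$, the sum of the two equations (6) becomes

$$
\underline Lf=\kappa f^2+(\alpha\sigma-2\eta)fh+(\kappa-\alpha\sigma)h^2+\tfrac12\sigma Q(f-h)+\tfrac12P(f+3h)-\nu P^2 . \tag{8}
$$

Their difference gives the same equation with $L\leftrightarrow\underline L$, $f\leftrightarrow h$ and $Q\to-Q$. The term $\kappa f^2$ is responsible for the singularities.

Choose coordinates with $\partial_U=A^2\underline L$ and $\partial_V=B^2L$. Then

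$$
ds^2=-\ell^2(A^2dU+B^2dV)^2+\sigma^2(B^2dV-A^2dU)^2+R^2d\Omega^2, \tag{9}
$$

and (4) is equivalent to

$$
\underline LB^2=(k-\sigma a)B^2,\qquad LA^2=(k+\sigma a)A^2 .
$$

Since $k-\sigma a=-2\kappa f+2\eta h-P$, the term $\kappa f^2$ cancels from the equation for $F=Bf$. With $H=Ah$ we obtain

$$
\begin{aligned}
\partial_UB&=-\kappa A^2F+\left(\eta AH-\tfrac12PA^2\right)B,\\
\partial_UF&=\left[(\alpha\sigma-\eta)AH+\tfrac12\sigma QA^2\right]F+\left[(\kappa-\alpha\sigma)H^2+\tfrac12(3P-\sigma Q)AH-\nu P^2A^2\right]B,
\end{aligned}\tag{10}
$$

$$
\begin{aligned}
\partial_UR&=R\left[\tfrac12(P-\sigma Q)A^2-\alpha\sigma AH\right],\\
\partial_UP&=-2\alpha\delta H^2+(3\alpha\sigma P-2\delta Q)AH+\left(\tfrac32\sigma PQ+\tfrac14Q^2-\tfrac34P^2-R^{-2}\right)A^2,\\
\partial_UQ&=2\alpha\delta\sigma H^2+(\alpha\sigma Q-2\delta P)AH+\left(\tfrac34\sigma(P^2+Q^2)-\tfrac12PQ-\sigma R^{-2}\right)A^2 .
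\end{aligned}\tag{11}
$$

The $V$-equations follow from these by the exchange

$$
U\leftrightarrow V,\qquad A\leftrightarrow B,\qquad F\leftrightarrow H,\qquad Q\to-Q. \tag{12}
$$

The system is semilinear, and it remains regular when $A$ or $B$ vanishes.

We evolve $(B,F)$ in $U$ and $(A,H,R,P,Q)$ in $V$. Data may be given on two crossing coordinate lines, with $(B,F)$ on $U=\text{const}$ and the rest on $V=\text{const}$. They may also be given on a leaf where $AB\ne0$. In either case we have Volterra integral equations on a rectangle or a triangle, and Picard iteration with Gronwall's inequality gives the following standard facts.

- The solution is unique, and it continues as long as the unknowns and $1/R$ stay bounded.
- If it exists on a compact domain, so do the solutions with nearby data, and they depend smoothly on the data in every $C^m$ norm.

It remains to check (11). Its residuals satisfy a linear ODE in $V$ whose source is a polynomial in $A,B,F,H$. For $AB\ne0$ this source is a combination of the compatibility conditions of Section 3.2, so it vanishes identically. Hence (11) holds everywhere if it holds on the data. On a leaf this is the case when the constraints, the second line of (7), are satisfied.

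Therefore (9) is a smooth vacuum solution wherever $AB\neq0$. Conversely, every smooth spherical solution can be put in this form. Within spherical symmetry, the data thus determine the solution in their spin-0 domain of dependence.

### 3.4 Curvature

Let $\simeq$ denote equality up to polynomials of degree two in $f,h$ with coefficients smooth in $R,P,Q$. The leaves have scalar curvature $2R^{-2}-4e_1q-6q^2\simeq2\alpha e_1a$. The Gauss and Raychaudhuri equations, with (6) and (8), then give

$$
G_{ab}u^au^b\simeq\alpha\,e_1a,\qquad \mathcal R\simeq2\left(\alpha-1+\frac\mu{\ell^2}\right)e_1a,\qquad e_1a\simeq\frac{Lf+\underline Lh}{2\sigma}. \tag{13}
$$

If $s=1$, the coefficient of $e_1a$ in $\mathcal R$ equals $-4\kappa/\sigma$, which is nonzero.

If $s\ne1$, we use instead the sectional curvature of the planes tangent to the spheres,

$$
\mathcal K=R^{-2}+\frac{p^2}{\ell^2}-q^2 .
$$

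When $h,P,Q,1/R$ are bounded,

$$
\mathcal K=\tfrac14\alpha^2(s^2-1)f^2+O(1+|f|), \tag{14}
$$

and the same holds with $f$ and $h$ exchanged. By spherical symmetry, $\mathcal K$ is an eigenvalue of the Riemann tensor acting on bivectors. If it is unbounded, then so is one of the polynomial invariants $\mathrm{tr}(\mathrm{Riem}^m)$, $m\le6$.

### 3.5 Static exterior and initial data

The static aether solution of mass $M$ is [3, 5]

$$
ds^2=-\Delta^{1/\sqrt\delta}\ell^2dt^2+\Delta^{-1/\sqrt\delta}\left(d\rho^2+\Delta\rho^2d\Omega^2\right),\qquad \Delta=1-\frac{2\sqrt\delta M}{\rho}. \tag{15}
$$

We use it only where $\rho\gg|M|$, so its own singularity plays no role. It has $y=P=0$ and $a=O(M/R^2)$. It takes the form (9) with $t=U+V$, $d\rho=\sigma\Delta^{1/\sqrt\delta}(dV-dU)$ and $A^2=B^2=\Delta^{1/(2\sqrt\delta)}$.

On a leaf, let a prime denote the derivative with respect to proper radial distance $x$. With $J=R^3P$ and $E=R(2-RQ)$, the constraints read

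$$
\begin{aligned}
R'&=1-\frac{E}{2R}-\frac\alpha2Ra,\qquad J'=\frac{2\delta}\sigma R^2R'y,\\
E'&=-\frac{E^2}{4R^2}-\frac\alpha2aE+R^2\left[\frac{\alpha\delta}2(y^2+a^2)-\frac\delta\sigma Py+\frac34P^2\right].
\end{aligned}\tag{16}
$$

The functions $y$ and $a$ are free. For the static solution, $E=2\delta M+O(M^2)$.

**Matching to a flat interior.** Consider data that depend smoothly on parameters $\epsilon,M,\tau$ and are flat when all three vanish. Suppose they are static with mass $M$ outside a shell and have $y=a=0$ inside it. Suppose also that $\tau$ enters through a term $\tau\zeta$ in $y$, where $\zeta\ge0$ is a nonzero bump function supported in the shell.

Integrate (16) inwards. Since $E'$ is quadratic in the deviation from flat data, at the inner edge we have $E=2\delta M$ up to second order in the parameters. We also have $\partial_\tau J\ne0$ there. The implicit function theorem gives smooth functions $M(\epsilon)=O(\epsilon^2)$ and $\tau(\epsilon)=O(\epsilon)$ for which $E=J=0$ at the inner edge. Further in, $R'=1$, so the data close up as a flat ball.

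**Sign of the mass.** Let $\mathcal N^2=\int(y^2+a^2)\,dx$, taken over the shell, be small and nonzero. Integrating (16) outwards, a continuity argument gives $J=O(\mathcal N)$ and $E=O(\mathcal N^2)$. Moreover,

$$
\left(E+\frac{J^2}{4R^3}\right)'=\frac{\alpha\delta}2R^2(y^2+a^2)-\frac{E^2}{4R^2}-\frac\alpha2aE+(R'-1)R^2\left(\frac\delta\sigma Py-\frac34P^2\right).
$$

All terms after the first integrate to $O(\mathcal N^3)$, and $J=0$ at both edges. Hence

$$
M=\frac\alpha4\int R^2(y^2+a^2)\,dx+O(\mathcal N^3)>0. \tag{17}
$$

## 4. Solutions for an ingoing wave

We prescribe a zero of $B$ on an outgoing ray, solve backwards in time, and then complete the resulting data by a flat interior.

### 4.1 Construction

Choose a smooth function $B_0(V)$, positive for $V\ne0$, with $B_0=V^2$ for $|V|\le\frac12$ and $B_0=1$ for $|V|\ge1$. Arrange that $\psi(V)=\int_0^VB_0^2$ equals $V$ for $|V|\ge1$. On the square $|U|,|V|\le10$, the functions

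$$
A=1,\quad B=B_0,\quad F=H=P=0,\quad R=\sigma\big(30+\psi(V)-U\big),\quad Q=2/R \tag{18}
$$

solve (10)–(12). This is flat space in coordinates that degenerate at $V=0$.

Let a subscript $M$ denote the static solution, normalized by $\rho=30\sigma$ on $U=V$. Choose smooth functions $\chi(V)$ and $F_1(V)$ such that

- $\chi=0$ for $V\le\frac12$ and $\chi=1$ for $V\ge1$;
- $F_1$ is supported in $(-1,1)$ and equals $1/\kappa$ for $|V|\le\frac12$.

On $V=1$ we give $(A,H,R,P,Q)$ their static values. On $U=0$ we set

$$
B=B_0+\chi\,(B_M-1),\qquad F=\epsilon F_1+\chi F_M. \tag{19}
$$

For $\epsilon=M=0$ the solution is (18). For small $\epsilon$ and $M$ it therefore exists on the whole square and is close to (18). By uniqueness it is static for $V\ge1$, and we continue it to the whole half-plane $V\ge1$, as far as $\rho\gg |M|$, by (15).

The leaves are the curves $dU/dV=-B^2/A^2$. Let $\Sigma$ be the leaf through $(U,V)=(-1,0)$. In the square it is close to $U=-1-\psi(V)$.

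On $\Sigma$ we keep $A$ and $B$, cut off $y$ and $a$ smoothly between $V=-4$ and $V=-5$, and add to $y$ a term $\tau\zeta$ supported there. We then apply the matching of Section 3.5. The degeneracy of (18) does not affect that argument. Indeed $dx=2\sigma B^2dV$ on $\Sigma$, so $dE/dV$ is quadratic in $(E,P,F,H)$ with smooth coefficients. The matching fixes $M(\epsilon)=O(\epsilon^2)$ and $\tau(\epsilon)$. From now on $\epsilon>0$ is small.

Next we solve from the modified data on the part $-8\le V\le-1$ of $\Sigma$. The corresponding triangle has vertices close to $(0,-1)$, $(7,-8)$ and $(7,-1)$, and the solution exists on it and is close to (18). By uniqueness it agrees with the previous solution for $U<\frac52$, and it is flat for $V\le-5$. The ray $V=-5$ stays at $R>14\sigma$, so we fill its interior with Minkowski space and a constant aether.

We now have one smooth solution to the future of $\Sigma$. It covers the regions $\{U<2\}$, $\{V<-1,\ U<6\}$ and $\{V>1\}$, together with a regular centre.

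### 4.2 The singular sphere

In this solution $A>0$, and $B>0$ for $|V|\ge\frac12$. For $|V|\le\frac12$ we use the fact that (10) is linear and homogeneous in $(B,F)$.

Let $T(U,V)$ be its fundamental matrix, with $T(0,V)$ the identity. For (18) we have

$$
T_{11}=1,\qquad \partial_UT_{12}=-\kappa\,\frac{R(0,V)}{R(U,V)} .
$$

For small $\epsilon$ we can therefore write $T_{11}=b_1$ and $T_{12}=-\kappa Ub_2$, with smooth functions $b_1,b_2$ taking values in $[\frac12,2]$. The data (19) give

$$
B=b_1V^2-\epsilon\,b_2U\qquad\left(|V|\le\tfrac12\right). \tag{20}
$$

In particular $B>0$ on $\Sigma$. The data on $\Sigma$ are thus smooth, complete and asymptotically flat on $\mathbb R^3$. They have $\mathcal N=O(\epsilon)$ and $\mathcal N\ne0$, so $M>0$ by (17).

For $|\theta|\le1$, let $\Gamma_\theta$ be the curve through the origin with

$$
\frac{dU}{dV}=\theta\,\frac{B^2}{A^2}. \tag{21}
$$

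By (20), $|dU/dV|\le C(V^4+|U|)$ on it, so $|U|\le C|V|^5$ with $C$ independent of $\epsilon$. Hence $B\ge V^2/4$ on $\Gamma_\theta$ and at all smaller $U$, for $|V|\le\frac12$. Also $B>0$ for $V=0$ and $U<0$.

The curve $\Gamma_{-1}$ is a leaf. It is close to $U=-\psi(V)$, so it lies in the region constructed above. Between $\Sigma$ and $\Gamma_{-1}$, boundaries included, $B$ vanishes only at the origin. Every earlier leaf is smooth, flat near the centre and static outside a shell.

### 4.3 Null geodesics from the singularity

By (9), the outgoing radial light rays are the solutions of (21) with

$$
\theta=\frac{s-1}{s+1}.
$$

On this $\Gamma_\theta$ we have $B>0$ for all $V\ne0$. For $0\le V\le1$ it is close to $U=\theta\psi(V)$, so it stays in $U<2$. It then enters the static region at $\rho\gg M$ and goes to infinity. The spin-0 ray $\Gamma_0$ does the same.

The tangent $l=e_0+\ell e_1$ satisfies $\nabla_ll=(k+\ell a)\,l$, and its parameter has differential $(1+\theta)B^2dV$. The product $(k+\ell a)B^2$ is smooth at the origin. An affine parameter $\xi$ therefore satisfies $d\xi/dV=B^2\times(\text{a smooth positive function})$. Thus $\xi$ is finite at the origin, and we may take $\xi\sim V^5$.

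Along the ray, (19) and (20) give

$$
B=V^2+O(V^3),\qquad \partial_VB=2V+O(V^2),\qquad F=\frac\epsilon\kappa+O(V).
$$

It follows that

$$
f\sim\frac{\epsilon}{\kappa}V^{-2},\qquad Lf=\frac{\partial_VF}{B^3}-\frac{F\,\partial_VB}{B^4}\sim-\frac{2\epsilon}\kappa V^{-7},
$$

while $h$ and $\underline Lh$ stay bounded. By (13), $G_{ab}u^au^b$ diverges like $|\xi|^{-7/5}$. If $s=1$, the Ricci scalar diverges at the same rate. If $s\ne1$, then $\mathcal K$ diverges like $|\xi|^{-4/5}$ by (14).

The half $V<0$ of the ray is a future-incomplete null geodesic with unbounded scalar curvature invariants. No $C^2$ extension of the metric can continue it. The half $V>0$ is a null geodesic from the singularity to infinity.

The spin-0 ray $\Gamma_0$, for $V>0$, is a Cauchy horizon, and every distant static observer meets it in finite time. The escaping light ray lies before this horizon if $s<1$ and on it if $s=1$. If $s>1$, it lies in the smooth vacuum extension beyond the horizon constructed above.

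### 4.4 Stability

Fix $\epsilon$ and any $V_1>1$, and consider the compact triangle to the future of $\Sigma$ with $U\le\frac32$ and $V\le V_1$. Replace the data on its base by any smooth solution of the constraints that is $C^2$-close to them, keeping $A$ and $B$ there. The new solution of (10)–(12) exists on the triangle and is $C^2$-close to the old one.

At the origin the old solution has

$$
B=\partial_VB=0,\qquad \partial_V^2B=2,\qquad \partial_UB=-\epsilon,\qquad F\ne0 .
$$

The Jacobian of $(B,\partial_VB)$ there is $-2\epsilon\neq0$. So the new solution has a nearby point $(U_*,V_*)$ at which $B=\partial_VB=0$ and $F\neq0$.

By Taylor's theorem, (20) holds on a fixed neighbourhood of this point, with the origin shifted and with $b_1,b_2$ between fixed positive bounds. Outside that neighbourhood, $B$ stays positive on $U\le U_*$ and along the light ray, by continuity. The local analysis of Sections 4.2 and 4.3 then applies unchanged. The spin-0 ray from $(U_*,V_*)$ reaches $V=V_1$, and so does the light ray if $s\le1$. We have proved the following.

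**Theorem 1.** *Assume (2). For every small $\epsilon>0$ there are smooth vacuum data on $\mathbb R^3$, flat in a ball and equal to the static solution of mass $0<M=O(\epsilon^2)$ outside a shell of bounded size, with these properties.*

1. *The solution is smooth, and foliated by complete asymptotically flat leaves, up to a leaf on which exactly one sphere is singular. That sphere has radius $30\sigma+O(\epsilon)$.*
2. *An outgoing null geodesic ends on that sphere at finite affine parameter. Another leaves it and reaches infinity, as does the outgoing spin-0 ray. Along both geodesics $G_{ab}u^au^b$ diverges like $|\xi|^{-7/5}$, and a polynomial invariant of the Riemann tensor is unbounded.*
3. *Given any radius $R_1$, all smooth spherical data that are sufficiently $C^2$-close on a suitable compact shell also develop such a singular sphere, with a null geodesic leaving it. The faster of the light ray and the spin-0 ray from that sphere reaches radius $R_1$.*

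## 5. Solutions for small data

The data of Section 4 have small mass, but they contain a narrow peak. We now show that singularities also arise from data that tend to flat data with all derivatives.

### 5.1 Data and linear stage

Let $y_0(x)$ and $a_0(x)$ be smooth, supported in $[1,2]$, with $\int x^2y_0\,dx=0$. Take static data for $x\ge2$, with $\rho=2$ at $x=2$, and set

$$
y=\epsilon y_0+\tau\zeta,\qquad a=\epsilon a_0+\chi a_M .
$$

Here $\chi$ rises smoothly from $0$ to $1$ across $[1,2]$. The matching of Section 3.5 gives smooth data on $\mathbb R^3$. It gives $M=O(\epsilon^2)$, and also $\tau=O(\epsilon^2)$ because of the condition on $y_0$. Define

$$
\Phi(x)=\frac12\left[x\,(y_0-a_0)+\int_x^2a_0\,dx'\right],\qquad \Lambda=\max_{[1,2]}\kappa\Phi, \tag{22}
$$

and assume $\Lambda>0$. This is an open condition. Unless $\Phi\equiv0$, it holds for the profile or for its negative.

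On the initial leaf take $V=-U=x/2\sigma$ and $A=B=1$. The solution is static for $U\le U_0=-1/\sigma$. We study the strip $U_0\le U\le U_0/2$ and regard $\Phi$ as a function of $U$ through $x=-2\sigma U$.

For any fixed $V_0$, the solution exists on $V\le V_0$ for small $\epsilon$ and is smooth in $\epsilon$. To first order, with $t=U+V$ and $r=\sigma(V-U)$, equations (6) give $y=\epsilon\,\partial_t\phi$ and $a=\epsilon\sigma\,\partial_r\phi$. Here $r\phi$ solves the one-dimensional wave equation with speed $\sigma$, and $\phi=0$ for $U\le U_0$.

The quantity $\frac12(\partial_t-\sigma\partial_r)(r\phi)$ is constant on outgoing rays and equals $\Phi$. Hence $r\phi$ is bounded on the strip, and $rh=\epsilon(\Phi+\frac12\sigma\phi)$ to first order. On $V=V_0$ we obtain

$$
A=1+o(1),\qquad RH=\epsilon\,\big(\Phi+o(1)\big). \tag{23}
$$

In this section $o(1)$ denotes a quantity that tends uniformly to zero when first $\epsilon\to0$ and then $V_0\to\infty$.

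### 5.2 Nonlinear stage

For $V\ge V_0$, relabel $V$ so that $B=1$ on $U=U_0$. Put $D=Q-2/R$. On $U=U_0$ the static solution gives

$$
R=\sigma V\big(1+o(1)\big),\qquad P=0,\qquad |F|+|D|\le C\epsilon^2/V^2 .
$$

From (11),

$$
\partial_UD=2\alpha\delta\sigma H^2+(\alpha\sigma D-2\delta P)AH+\left[\sigma D\left(\tfrac34D+\tfrac2R\right)-\tfrac12PD+\tfrac34\sigma P^2\right]A^2 .
$$

Fix $K>\sigma/\Lambda$ and consider $V_0\le V\le e^{K/\epsilon}$. We make the bootstrap assumptions

$$
|RH|\le C_1\epsilon,\qquad |A|\le2+\frac{|\kappa|C_1K}{\sigma},\qquad C_1=1+\max|\Phi| . \tag{24}
$$

The constants $C$ below are independent of $\epsilon$ and $V_0$.

First integrate across the strip at fixed $V$. Let $w=|F|+|P|+|D|$. As long as $w\le1/V$, $|B|\le2$ and $\frac12\le R/\sigma V\le2$, the $U$-equations give

$$
|\partial_UF|+|\partial_UP|+|\partial_UD|\le C\left(\frac wV+\frac\epsilon{V^2}\right),\qquad |\partial_UB|\le C\left(w+\frac\epsilon V\right),\qquad |\partial_UR|\le C .
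$$

Here we used $\frac14Q^2-R^{-2}=D(\frac14D+R^{-1})$. Gronwall's inequality yields

$$
w\le\frac{C\epsilon}{V^2},\qquad |B-1|\le\frac{C\epsilon}V,\qquad R=\sigma V\big(1+o(1)\big), \tag{25}
$$

so the three conditions hold across the whole strip.

Now integrate in $V$. The $V$-equations give

$$
\partial_V(RH)=R\left[(\kappa-\alpha\sigma)AF^2-\eta BFH+\tfrac12PB^2H+\tfrac12(3P+\sigma Q)ABF-\nu P^2AB^2\right],
$$

$$
\partial_VA=-\kappa B^2H+\eta ABF-\tfrac12PAB^2 .
$$

By (24) and (25), $\partial_V(RH)=O(\epsilon/V^2)$ and $\partial_VA=-\kappa H+O(\epsilon/V^2)$. Starting from (23), we find

$$
RH=\epsilon\big(\Phi+o(1)\big),\qquad A=1-\frac\kappa\sigma\,\Phi\,\epsilon\ln V+o(1). \tag{26}
$$

These bounds improve (24). The solution of the semilinear system therefore exists, and obeys (25) and (26), up to $V=e^{K/\epsilon}$.

### 5.3 The singularity

By (26), $A$ first vanishes at a point $(U_*,V_*)$ with $\epsilon\ln V_*=\sigma/\Lambda+o(1)$, and it later takes negative values. The pair $(A,H)$ solves a linear homogeneous ODE in $V$, so $H\ne0$ at every zero of $A$. Thus $h=H/A$ diverges there.

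If $s\ne1$, then $\mathcal K$ diverges by (14). If $s=1$, equation (13) gives

$$
A^2\mathcal R=-\frac{2\kappa}{\sigma^2}\,\partial_Uh+O(1)\qquad (V_0\le V<V_*).
$$

Were $\mathcal R$ bounded there, integration from $U=U_0$ would bound $h$. So $\mathcal R$ is unbounded.

Suppose finally that $s<1$, so that $\theta<0$. The outgoing light rays satisfy $dV/dU=A^2/(\theta B^2)$. They cross the strip towards decreasing $U$, with a bounded increase of $V$. The early ones contain no zero of $A$, and some later ones do.

Take the first ray that contains a zero, and on it the zero with smallest $U$. The rest of that ray, and its entire spin-0 past, lie in $A>0$. The ray is therefore a null geodesic of the development that leaves a singular sphere, enters the static region and reaches infinity. Its affine parameter is finite at the singularity by the argument of Section 4.3, because $(k+\ell a)A^2$ is smooth.

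These arguments use only that, on a compact domain, $B>0$, that $A>0$ at early times and on $U=U_0$, and that $A<0$ at some point crossed by a light ray of the domain. All of these conditions are open. We have proved the following.

**Theorem 2.** *Assume (2) and $\Lambda>0$. For all small $\epsilon>0$, the solution with the data of Section 5.1 has unbounded scalar curvature invariants in the domain of dependence of $x\ge1$. The first singular sphere of that domain has a radius $R_\epsilon$ satisfying*

$$
\lim_{\epsilon\to0}\ \epsilon\ln R_\epsilon=\frac{\sigma}{\Lambda}.
$$

*If $s<1$, a null geodesic of the development runs from a singular sphere to infinity. For fixed $\epsilon$, the singularity, and its visibility when $s<1$, persist under all sufficiently small spherical perturbations of the data that remain static for $x\ge2$.*

## 6. Conclusions

We have studied the vacuum spherical dynamics of the EA theory for all couplings satisfying (2). The results are as follows.

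1. The field equations reduce to the semilinear system (10)–(12). The spin-0 amplitudes obey Riccati-type equations whose coefficient $\kappa$ vanishes only when $c_{123}=c_{14}(1+c_2)$.
2. Regular data of arbitrarily small positive mass form a curvature singularity that is visible from infinity. The singularity, and its visibility out to any fixed distance, are stable within spherical symmetry.
3. Flat space is nonlinearly unstable in the class of smooth spherical solutions. For an open set of profiles, arbitrarily small waves break, at a radius given by Theorem 2.
4. For $s<1$, visibility from infinity holds on an open set of spherical data with static exterior. Weak cosmic censorship for smooth solutions therefore fails in that class.

The static solutions of [3–6] enter only as the weak-field exterior. The formation from regular data and the escaping null geodesics, which were left open in [4], are established here. The singularities need neither matter nor the large couplings of [8–10], although we do not claim that the same mechanism operates in those simulations. They also show that a nonzero spin-0 speed, with $\kappa\ne0$, does not give the singularity-free dynamics sought in [11]. Since spherical EA solutions also solve low-energy Hořava gravity [19], the examples of Theorem 1 are solutions of that theory too.

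The results have limits. We have not treated nonspherical perturbations or the case $\kappa=0$. For $s\ge1$, the neighbourhood in part 3 of Theorem 1 depends on $R_1$, so stable visibility from infinity itself remains open. Finally, these singularities have finite area and resemble breaking waves more than the crushing singularity of Schwarzschild spacetime. Whether the field equations select a unique weak continuation through them is a separate question.
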